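\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hess}{Hess}
\def\om{\omega}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\A{\mathcal{A}}
\def\n{\mathfrak{n}}
\def\eps{\varepsilon}
\def\dbar{\bar\partial}
\def\Fm{F_{\min}}
\def\FM{F_{\max}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Mapping Cones and the Betti Numbers of\\ Hamiltonian Circle Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tolman asked whether a closed symplectic manifold with a non-trivial Hamiltonian circle action must have unimodal Betti numbers. With no hypothesis on the fixed set, we show that the answer is yes in dimension at most eight and no in every dimension from ten on. The positive part comes from computing multiplication by the symplectic class on the critical set of the moment map, and then iterating the passage to its kernel and image. The same method gives $b_1\le b_3$ in all dimensions $2n\ge6$ and $b_2\le 2b_4$ in all dimensions $2n\ge 8$. In contrast, each hard Lefschetz inequality $b_j\le b_{j+2}$ with $j\ge3$ fails by an arbitrarily large amount, in every dimension in which it is stated.
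\end{abstract}

\tableofcontents

\section{Introduction}

Symplectic manifolds with a Hamiltonian circle action share many features with K\"ahler manifolds. The moment map is a perfect Morse--Bott function, the Betti numbers are determined by the fixed set, and in dimension four such a manifold is in fact K\"ahler. It is therefore natural to ask which consequences of Hodge theory survive in the presence of such an action.

Among the simplest of these consequences are the inequalities given by the hard Lefschetz theorem on a manifold of dimension $2n$,
\begin{equation}\label{unimodal}
b_j\le b_{j+2}\,,\qquad 0\le j\le n-2\,.
\end{equation}
When they all hold, the Betti numbers are called \emph{unimodal}. In this paper, we determine the dimensions in which a Hamiltonian circle action forces \eqref{unimodal}.

\subsection{The unimodality problem}

The question goes back to Tolman \cite[Problem 4.3]{JHKLM}. We take it in the form stated by Lindsay \cite[Question 1.2]{L2}: if a closed symplectic manifold has a non-trivial Hamiltonian circle action, are its Betti numbers unimodal?

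Earlier answers all restrict the action. For isolated fixed points, unimodality was proved by Cho--Kim \cite{CK} in dimension eight, recently by Cho \cite{C2} in dimension ten, and by Cho \cite{C1} in any dimension when the moment map is index-increasing. For non-isolated fixed points, Lindsay obtained the even inequality in dimension eight under a condition on the extremal fixed components \cite[Theorem 5.1]{L1}. He also proved $b_1\le b_3$ in dimension six, in dimension eight under a condition on the weights, and in dimension ten for Hamiltonian $T^2$-actions \cite{L2}.

Our main result answers the question in each dimension. Manifolds called closed are always assumed to be connected.

\begin{thm}\label{main}
\leavevmode
\begin{itemize}
\item[(A)] A closed symplectic manifold of dimension at most eight with a non-trivial Hamiltonian circle action has unimodal Betti numbers.
\item[(B)] Let $n\ge5$, $3\le j\le n-2$ and $q\ge1$. There is a closed symplectic manifold $M$ of dimension $2n$, with an effective Hamiltonian circle action, such that
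\[
b_j(M)-b_{j+2}(M)\ge q\,.
\]
If $j\ge4$, then $M$ can be taken simply connected.
\end{itemize}
\end{thm}

Thus the odd Betti numbers can fail to be unimodal starting in dimension ten, and the even ones can fail in every dimension from twelve on. The two degrees $j=1,2$ missing from part (B) behave differently.

\begin{thm}\label{alldim}
Let $(M^{2n},\om)$ be a closed symplectic manifold with a non-trivial Hamiltonian circle action.
\begin{itemize}
\item[(A)] The map $[\om]:H^1(M;\R)\to H^3(M;\R)$ is injective. In particular, $b_1\le b_3$.
\item[(B)] If $n\ge4$, then $b_2\le2b_4$.
\item[(C)] If $n=4$, then $b_2\le b_4$.
\end{itemize}
\end{thm}

Since $b_0\le b_2$ on any closed symplectic manifold, Theorem \ref{main}(A) follows from parts (A) and (C).

Let us say what is not proved here. The examples in Theorem \ref{main}(B) have fixed components of positive dimension, so the version of the problem with isolated fixed points remains open in dimension at least twelve. We also do not decide whether the factor $2$ in Theorem \ref{alldim}(B) can be removed for $n\ge5$.

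\subsection{The mapping cone of the symplectic form}

Clausen, Tang and Tseng \cite{CTT} study the wedge product with a closed form through its mapping cone. For the symplectic form, the cone cohomology is
\begin{equation}\label{cone}
H^{j+1}(\Cone(\om))\cong\coker\big([\om]:H^{j-1}\to H^{j+1}\big)\oplus\ker\big([\om]:H^{j}\to H^{j+2}\big)\,.
\end{equation}
Their idea is to transfer the cone to the critical points of a Morse function, where $\om$ becomes a finite-dimensional operator, and to extract inequalities from the kernel and cokernel of this operator. The inequalities are sharp when the Morse function is perfect.

A similar picture holds for the moment map $H$. Its critical set is the fixed set, and there the operator becomes multiplication by a single element $w$ of a finite-dimensional commutative algebra. On a fixed component, $w$ is the critical value of $H$ plus a nilpotent term. The kernel in degree one then vanishes because the minimum and the maximum of $H$ are different.

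In degree two, we do not try to show that the kernel vanishes. Instead, we pass to the kernel and image of $w$, and repeat this step with other elements of the algebra. This is the Dyson transform of additive combinatorics. Its linear form was used to prove analogs of Kneser's theorem by Hou--Leung--Xiang \cite{HLX}, Beck--Lecouvey \cite{BL} and Mirandola--Z\'emor \cite{MZ}, and we adapt their argument so as to control nilpotent elements. The outcome is a partition of the fixed components into \emph{blocks}, on each of which the desired inequality fails by at most one. In dimension eight, we remove this error by a sign argument modeled on that of Cho--Kim \cite{CK}, applied to one block at a time.

For the counterexamples, we combine the singular symplectic forms of Eliashberg--Murphy \cite{EM} with Donaldson's hypersurfaces \cite{D}, using Mohsen's relative transversality theorem \cite{Mo}.

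The paper is organized as follows. Section 2 describes the cone on the fixed set and proves Theorem \ref{alldim}(A). Section 3 introduces the blocks and proves parts (B) and (C). Section 4 gives the examples of Theorem \ref{main}(B). Appendix A contains the linear algebra of the Dyson transform, and Appendix B constructs the hypersurfaces used in Section 4.

\section{The mapping cone on the fixed set}

\subsection{Preliminaries: Morse theory of the moment map}

Throughout Sections 2 and 3, $(M^{2n},\om)$ is closed and has a non-trivial Hamiltonian circle action with moment map $H$. Cohomology has real coefficients.

Each component $F$ of the fixed set is a symplectic submanifold, with symplectic class $\om_F$. Let $\lambda_F$ and $\lambda'_F$ be the numbers of negative and positive weights on its normal bundle, so that
\[
\dim F=2(n-\lambda_F-\lambda_F')\,.
\]
The minimum $\Fm$ of $H$ is the only component with $\lambda_F=0$, and the maximum $\FM$ is the only one with $\lambda'_F=0$. Let $e_F$ and $e_F^-$ in $H^*(F)[u]$ be the equivariant Euler classes of the normal bundle and of its negative part. With our signs, the equivariant symplectic class restricts to $\om_F-H(F)u$, and the coefficient of the top power of $u$ in $e_F$ is the product of the weights.

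We will use three standard facts \cite{AB,BV,K}.
\begin{itemize}
\item[(F1)] $H^*_{S^1}(M)$ is a free $\R[u]$-module, its quotient by $u$ is $H^*(M)$, and it injects into $\bigoplus_FH^*(F)[u]$.
\item[(F2)] Number the components $F_1,F_2,\dots$ in any way such that $H(F_i)$ is non-decreasing. The equivariant classes vanishing on $F_1,\dots,F_{i-1}$ restrict on $F_i$ to exactly the multiples of $e_{F_i}^-$.
\item[(F3)] If $\alpha$ is an equivariant class of degree less than $2n$, then $\sum_F\int_F\alpha/e_F=0$.
\end{itemize}
Fact (F2) also holds for the reversed action, which exchanges $H$ with $-H$ and $\lambda_F$ with $\lambda_F'$.

For a set $B$ of fixed components, define the Morse numbers
\[
m_j(B)=\sum_{F\in B}b_{j-2\lambda_F}(F)\,,\qquad m'_j(B)=\sum_{F\in B}b_{j-2\lambda'_F}(F)\,.
\]
When $B$ contains all components, both equal $b_j(M)$, by (F1) and (F2). We also set
\[
\ell(B)=m_0(B)+m_2(B)\,,\qquad\ell'(B)=m'_0(B)+m'_2(B)\,.
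\]

Now put $u=1$, and let $V_j\subset\bigoplus_FH^*(F)$ be the image of $H^j_{S^1}(M)$. A homogeneous class is determined by its value at $u=1$. Hence (F1) gives
\begin{equation}\label{filt}
V_{j-2}\subset V_j\,,\qquad V_j/V_{j-2}=H^j(M)\,,\qquad V_iV_j\subset V_{i+j}\,.
\end{equation}
The spaces of even degree lie in the commutative algebra
\[
\A=\bigoplus_FH^{\rm even}(F)\,.
\]
For $\alpha\in\A$, we call its component $\alpha_0(F)\in H^0(F)=\R$ the \emph{scalar part} of $\alpha$ at $F$. The elements whose scalar parts all vanish form the ideal $\n$ of nilpotent elements. The idempotents of $\A$ are the elements $\eps_B$ equal to $1$ on the components in $B$ and to $0$ on the others.

\begin{lem}\label{low}
\leavevmode
\begin{itemize}
\item[(a)] Restriction to $\Fm$ is injective on $V_1$.
\item[(b)] Restricting to $\Fm$ and taking scalar parts at the components with $\lambda_F=1$ gives an isomorphism
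\[
V_2\longrightarrow H^0(\Fm)\oplus H^2(\Fm)\oplus\bigoplus_{\lambda_F=1}\R\,.
\]
\item[(c)] The elements of $V_4$ that vanish outside $B$ form a space of dimension at most $\ell(B)+m_4(B)$.
\end{itemize}
Statements (a) and (b) also hold with $\FM$ and $\lambda'_F$ in place of $\Fm$ and $\lambda_F$.
\end{lem}

\begin{proof}
Filter $V_j$ by the first component on which an element is non-zero. By (F2), the graded piece belonging to $F$ is $e_F^-$ times the part of $H^*(F)[u]$ of degree $j-2\lambda_F$.

For $j=1$, only $\Fm$ contributes. For $j=2$, the minimum contributes $H^0\oplus H^2$, and each component with $\lambda_F=1$ contributes the line spanned by $e_F^-$, whose scalar part is non-zero. The map in (b) is therefore triangular with invertible diagonal. For $j=4$, the piece belonging to $F$ has dimension $(m_0+m_2+m_4)(\{F\})$, and an element vanishing outside $B$ has its first non-zero component in $B$. The last assertion follows by reversing the action.
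\end{proof}

\subsection{Kernel and cokernel of the cone map}

Let $w\in V_2$ be the negative of the equivariant symplectic class, so that
\[
w|_F=H(F)-\om_F\,.
\]
By \eqref{filt}, multiplication by $-w$ induces $[\om]$ on $H^*(M)$. It is analogous to the operator $c(\om)$ in the cone Morse complex of \cite{CTT}. If we set
\[
W_j=\{\alpha\in V_j\mid w\alpha\in V_j\}\,,
\]
then the two kinds of summands in \eqref{cone} are
\begin{equation}\label{kercoker}
\ker\big([\om]:H^j\to H^{j+2}\big)=W_j/V_{j-2}\,,\qquad
\coker\big([\om]:H^j\to H^{j+2}\big)=V_{j+2}/(V_j+wV_j)\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{alldim}(A)]
Let $\alpha\in W_1$. The element $(w-H(\Fm))\alpha$ lies in $V_1$, so it has only components of degree one. These equal $(H(F)-H(\Fm))\,\alpha|_F$. In particular, the element vanishes on $\Fm$, and hence it is zero by Lemma \ref{low}(a). In the same way, $(w-H(\FM))\alpha=0$. Since $H(\Fm)\ne H(\FM)$, subtracting gives $\alpha=0$. Now apply \eqref{kercoker}.
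\end{proof}

In degree two, we have $\dim V_2=1+b_2$ and $\dim V_4=1+b_2+b_4$. So the inequality $b_2\le b_4$ says that $\dim V_4\ge2\dim V_2-1$. On the other hand,
\[
\dim W_2+\dim(V_2+wV_2)=2\dim V_2\,.
\]
Thus passing from the pair $(V_2,V_2)$ to the pair $(W_2,\,V_2+wV_2)$ preserves the total dimension and shrinks the first space. We next iterate this step, with the aim of shrinking the first space to the constants.

\section{Betti number inequalities}

\subsection{Blocks of fixed components}

For subspaces $A,Y\subset\A$, we write $AY$ for the span of all products. Let $Q=V_2V_2\subset V_4$. The sets $B$ with $\eps_BQ\subset Q$ are closed under intersections and complements.

\begin{defn}
A \textbf{block} is a minimal non-empty set $B$ of fixed components such that $\eps_BQ\subset Q$.
\end{defn}

The blocks partition the set of fixed components. Fix a block $B$. We work in the algebra $\eps_B\A$, whose unit is $\eps_B$, and put
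\[
U=\eps_BV_2\,,\qquad d=\dim U\,,\qquad U^2=UU=\eps_BQ\subset V_4\,.
\]
The coordinates in Lemma \ref{low}(b) that belong to components in $B$ define surjections
\[
\rho:U\to\R^{\ell(B)}\,,\qquad\rho':U\to\R^{\ell'(B)}\,,
\]
the second coming from the reversed action. Also, Lemma \ref{low}(c) gives
\begin{equation}\label{upper}
\dim U^2\le\ell(B)+m_4(B)\,.
\end{equation}
By minimality of $B$, the only idempotents $\eps\in\eps_B\A$ with $\eps U^2\subset U^2$ are $0$ and $\eps_B$. So the following statement, proved in Appendix A, applies to $U$.

\begin{lem}\label{kneser}
For invertible elements $a,x\in U$, let
\[
K_{a,x}=\{\alpha\in\eps_B\n\mid a\alpha\in U,\ x\alpha\in U\}\,.
\]
Suppose that for each invertible $a\in U$ there is an invertible $x\in U$ with $\dim K_{a,x}\le\kappa$. Then $\dim U^2\ge2d-1-\kappa$.
\end{lem}

\begin{prop}\label{block}
Every block $B$ satisfies $m_4(B)\ge m_2'(B)-1$. The block containing $\FM$ satisfies $m_4(B)\ge m'_2(B)$.
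\end{prop}

\begin{proof}
Write $\ell=\ell(B)$ and $\ell'=\ell'(B)$, so that $d\ge\ell$ and $d\ge\ell'$. We claim that Lemma \ref{kneser} applies with
\[
\kappa=(d-\ell)+(d-\ell')\,.
\]

Suppose first that $\Fm\notin B$. Then all coordinates of $\rho$ are scalar parts, so $U\cap\n\subset\ker\rho$. Since $aK_{a,x}\subset U\cap\n$, we get $\dim K_{a,x}\le d-\ell\le\kappa$. If $\FM\notin B$, the same argument applies with $\rho'$.

Now suppose that $B$ contains both $\Fm$ and $\FM$. Given $a$, choose an invertible $x\in U$ for which the numbers
\[
c=\frac{x_0(\Fm)}{a_0(\Fm)}\,,\qquad c'=\frac{x_0(\FM)}{a_0(\FM)}
\]
are distinct. This is possible because $\eps_B$ and $\eps_Bw$ lie in $U$ and $H(\Fm)\ne H(\FM)$. Let $\alpha\in K_{a,x}$. The elements $a\alpha$ and $x\alpha$ lie in $U\cap\n$, so their restrictions to each component have pure degree two. Comparing the terms of degree two in $x\alpha=(x/a)\,a\alpha$ shows that $(x-ca)\alpha$ vanishes on $\Fm$ and that $(x-c'a)\alpha$ vanishes on $\FM$. Both are nilpotent. We therefore have a linear map
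\[
K_{a,x}\longrightarrow\ker\rho\oplus\ker\rho'\,,\qquad\alpha\longmapsto\big((x-ca)\alpha,\ (x-c'a)\alpha\big)\,.
\]
It is injective, since $c\ne c'$ and $a$ is invertible. This proves the claim.

Lemma \ref{kneser} now gives $\dim U^2\ge\ell+\ell'-1$. Together with \eqref{upper}, we find
\[
m_4(B)\ge\ell'-1=m_2'(B)+m_0'(B)-1\,.
\]
Finally, $m'_0(B)$ is $1$ if $\FM\in B$, and $0$ otherwise.
\end{proof}

Note that if $\FM\notin B$, then $m_2'(B)$ is just the number of components in $B$ with $\lambda'_F=1$.

\begin{proof}[Proof of Theorem \ref{alldim}(B)]
It suffices to show that $m_2'(B)\le2m_4(B)$ for each block, and to sum over the blocks. This follows from Proposition \ref{block} unless $\FM\notin B$, $m_2'(B)=1$ and $m_4(B)=0$. We rule out this case.

By \eqref{upper}, we would have $\dim U^2\le\ell(B)\le d$. Since $U\subset U^2$, the space $U=U^2$ is then a subalgebra. If $H$ were not constant on $B$, some polynomial in $\eps_Bw$ would be an idempotent of $U$ other than $0$ and $\eps_B$, contradicting the minimality of $B$. So $B$ lies in one level of $H$.

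Let $F\in B$ be the component with $\lambda_F'=1$, and number the components so that $F$ comes first in its level. The element $\eps_B\in V_4$ vanishes on all earlier components but not on $F$. By (F2), $\lambda_F\le2$. Since $\dim F=2(n-1-\lambda_F)\ge4-2\lambda_F$, the class $\om_F^{2-\lambda_F}$ is non-zero. Hence $m_4(B)\ge1$, a contradiction.
\end{proof}

\subsection{Dimension eight}

\begin{prop}\label{eight}
Let $n=4$. Every block $B$ that does not contain $\FM$ satisfies $m_4(B)\ge m_2'(B)$.
\end{prop}

\begin{proof}
For $\alpha\in V_2$, we have $\eps_B\alpha^2\in Q\subset V_4$. So $\eps_B\alpha^2(w-H(\Fm))$ lies in $V_6$, and (F3) gives
\begin{equation}\label{loc}
\sum_{F\in B}I_F(\alpha)=0\,,\qquad I_F(\alpha)=\int_F\frac{\alpha^2\,(h_F-\om_F)}{e_F}\,,
\end{equation}
where $h_F=H(F)-H(\Fm)$. This number is positive unless $F=\Fm$.

Write $\alpha|_F=\alpha_0+\alpha_2$ with $\alpha_2\in H^2(F)$. Let $e_0$ be the scalar part of $e_F$, which has sign $(-1)^{\lambda_F}$. At each $F\in B$, we impose on $\alpha$ the linear conditions in Table \ref{tab}. The table covers all components other than $\FM$. In each row, the value of $I_F$ is found by discarding the terms of degree greater than $\dim F$.

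\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|l|l}
$\dim F$&$\lambda_F$&$\lambda'_F$&$m_4(\{F\})$&Conditions&$I_F(\alpha)$\\
\hline\hline
$0$&$0$&$4$&$0$&none&$0$\\
$0$&$1,\,3$&$3,\,1$&$0$&none&$h_F\,\alpha_0^2/e_0$\\
$0$&$2$&$2$&$1$&$\alpha_0=0$&$0$\\
\hline
$2$&$0$&$3$&$0$&none&$-\alpha_0^2\int_F\om_F\,/e_0$\\
$2$&$1,\,2$&$2,\,1$&$1$&$\alpha_0=0$&$0$\\
\hline
$4$&$0$&$2$&$1$&$\alpha_0=0$&$0$\\
$4$&$1$&$1$&$b_2(F)$&$\alpha_0=0$, $\alpha_2\in\R\,\om_F$&$h_F\int_F\alpha_2^2\,/e_0$\\
\hline
$6$&$0$&$1$&$b_4(F)=b_2(F)$&$\alpha_0=0$, $\alpha_2\in\R\,\om_F$&$-\int_F\alpha_2^2\,\om_F\,/e_0$\\
\hline
\end{tabular}
\caption{The conditions imposed at a fixed component, and the resulting term in \eqref{loc}.}\label{tab}
\end{table}

The number of conditions imposed at $F$ is $m_4(\{F\})$. So together they define a subspace $Z\subset V_2$ of codimension at most $m_4(B)$.

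For $\alpha\in Z$, every entry in the last column is non-positive. By \eqref{loc}, all of them vanish. It follows that $\alpha_0(F)=0$ for each $F\in B$ with $\lambda_F'=1$. Indeed, if $F$ is a point this follows from $I_F(\alpha)=0$, and otherwise it is one of the conditions.

By Lemma \ref{low}(b) for the reversed action, these $m'_2(B)$ scalar parts are linearly independent functionals on $V_2$. Hence $Z$ has codimension at least $m_2'(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alldim}(C)]
By Propositions \ref{block} and \ref{eight}, every block satisfies $m_4(B)\ge m_2'(B)$. Summing over the blocks gives $b_4\ge b_2$.
\end{proof}

This completes the proofs of Theorem \ref{alldim} and Theorem \ref{main}(A).

\section{Examples in dimension ten and higher}

Our examples are products of two-spheres with the following manifolds, which are constructed in Appendix B.

\begin{lem}\label{N}
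Let $d\ge2$, $1\le i\le d-1$ and $p\ge1$. There is a closed symplectic manifold $N$ of dimension $2d$ such that, for $l\le d-1$,
\[
b_l(N)=\begin{cases}b_l(\CP^d)+p&l=i\,,\\ b_l(\CP^d)&l\ne i\,.\end{cases}
\]
If $i\ge2$, then $N$ is simply connected.
\end{lem}

We have no control over the middle Betti number $b_d(N)$, so we choose the products in such a way that it does not enter.

\begin{proof}[Proof of Theorem \ref{main}(B)]
Take $i=j-2$ and $p=q+2$.

Suppose first that $j\ne n-3$. Let $d=n-1$ and $M=N\times S^2$, with the circle rotating the sphere. By the K\"unneth formula,
\[
b_j(M)-b_{j+2}(M)=b_{j-2}(N)-b_{j+2}(N)\,.
\]
Either $j+2\le d-1$, or else $j+2=d+1$ and $b_{j+2}(N)=b_{j}(N)$ by Poincar\'e duality. In both cases $b_{j+2}(N)\le1$, so the difference is at least $p-1$.

Now suppose that $j=n-3$. Let $d=n-2=j+1$ and $M=N\times S^2\times S^2$, with the circle rotating one sphere. Then
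\[
b_j(M)-b_{j+2}(M)=b_{j-2}(N)+b_{j-4}(N)-b_j(N)-b_{j+2}(N)\,.
\]
Here $b_{j+2}(N)=b_j(N)\le1$, so the difference is at least $p-2$.

In both cases, $M$ is simply connected when $j\ge4$.
\end{proof}

For instance, $d=4$ and $i=1$ give a ten-dimensional manifold $N\times S^2$ with
\[
b_1=b_3=b_7=b_9=p\,,\qquad b_5=0\,.
\]
It attains equality in Theorem \ref{alldim}(A). Taking $d=5$ and $i=2$ gives a simply connected twelve-dimensional manifold with $b_4=p+2$ and $b_6=2$.

\begin{rmk}
No fixed rank of torus symmetry restores unimodality. For $i=1$ and $d\ge2k+4$, the manifold $N\times\CP^k$ has an effective Hamiltonian $T^k$-action, and
\[
b_{2k+1}(N\times\CP^k)-b_{2k+3}(N\times\CP^k)=b_1(N)-b_{2k+3}(N)=p\,.
\]
\end{rmk}

\appendix

\section{Iterating the kernel and the image}

We prove Lemma \ref{kneser}, following the method of \cite{HLX,BL}. All subspaces lie in $\eps_B\A$, and we write $1$ for its unit.

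Let $(A,Y)$ be a pair of subspaces such that $1\in A$ and $Y$ contains an invertible element. For invertible $y\in Y$, the \emph{Dyson transform} of the pair is
\[
A_y=\{\alpha\in A\mid\alpha y\in Y\}\,,\qquad Y_y=Y+Ay\,.
\]
Here $A_y$ and $Y_y/Y$ are the kernel and the image of multiplication by $y$ from $A$ to $\eps_B\A/Y$. Hence
\[
1\in A_y\subset A\,,\qquad Y\subset Y_y\,,\qquad\dim A_y+\dim Y_y=\dim A+\dim Y\,.
\]
Moreover, $A_yY_y\subset AY$, because $A_y(Ay)=A(A_yy)$.

If we keep applying transforms that shrink the first space, the process stops at a pair $(A',Y')$ with $A'y\subset Y'$ for all invertible $y\in Y'$. The invertible elements form a non-empty open subset of $Y'$, so they span it. Thus
\[
A'Y'\subset Y'\subset AY\,.
\]

\begin{proof}[Proof of Lemma \ref{kneser}]
Assume that $\dim U^2<2d-1-\kappa$. Let $a\in U$ be invertible, and choose $x$ as in the hypothesis. Start from the pair $(a^{-1}U,\,aU)$, whose product is $U^2$, and use $y=ax$ for the first transform. The first space becomes
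\[
\{\alpha\mid a\alpha\in U,\ x\alpha\in U\}\,.
\]
Continue until the process stops. We obtain $(A',Y')$ with
\[
aU\subset Y'\subset U^2\,,\qquad A'Y'\subset Y'\,,\qquad A'\cap\n\subset K_{a,x}\,,\qquad\dim A'=2d-\dim Y'>1+\kappa\,.
\]
Therefore $A'$ is larger than $\R\oplus(A'\cap\n)$. So it contains an element $\alpha$ whose scalar part is not constant on $B$. Some polynomial in $\alpha$ is an idempotent $\eps\ne0,1$. Since $\alpha Y'\subset Y'$, we get $\eps\,aU\subset U^2$.

We have shown that each invertible $a\in U$ lies in one of the finitely many linear subspaces
\[
\{a\in U\mid\eps\,aU\subset U^2\}\,,\qquad\eps^2=\eps\,,\quad\eps\ne0,1\,.
\]
A non-empty open set is not covered by finitely many proper subspaces. Hence $\eps U^2\subset U^2$ for some idempotent $\eps\ne0,1$, which contradicts the minimality of $B$.
\end{proof}

\section{Symplectic hypersurfaces avoiding a conical point}

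We prove Lemma \ref{N}. The manifold $N$ will be a Donaldson hypersurface in a symplectic manifold with one conical singularity. To keep it away from the singularity, we add an exactly holomorphic section that is very large there. Related constructions are in Presas \cite{P}, for convex boundaries, and in Giroux \cite{G}.

We rely on two known results. The first is a special case of \cite[Corollary 1.9]{EM}.

\begin{thm}[Eliashberg--Murphy]\label{EMthm}
Let $Z$ be a closed manifold of dimension $2m>4$ that admits an almost complex structure on the complement of a point. Then the complement of a point in $Z\#\CP^m$ carries a symplectic form whose class is a positive multiple of the hyperplane class of $\CP^m$. Near the deleted point, the form is symplectomorphic to the negative part of the symplectization of a contact structure on $S^{2m-1}$.
\end{thm}

For the second, let $(X,\om,J)$ be almost K\"ahler, not necessarily compact, and let $L$ be a Hermitian line bundle with a connection of curvature $-2\pi i\om$. Call a section $s$ of $L^k$ \emph{$C$-bounded} if
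\[
|\nabla^rs|\le Ck^{r/2}\quad(0\le r\le2)\,,\qquad|\nabla^r\dbar s|\le Ck^{r/2}\quad(0\le r\le1)\,.
\]
Call it \emph{$\eta$-transverse along} a submanifold $Y$ if, at each point of $Y$ where $|s|<\eta$, we have $|\phi\circ\nabla s|_{TY}|\ge\eta\sqrt k$ for every real linear functional $\phi$ of norm one on the fiber. The following is the rank one case of the main theorem of \cite[Section 1]{Mo}.

\begin{thm}[Mohsen]\label{Mothm}
Let $Y\subset X$ be a compact submanifold and $C,\delta>0$. There is $\eta>0$ such that, for all large $k$ and each $C$-bounded section $s$ of $L^k$, there is a $\delta$-bounded section $s'$ with $s+s'$ $\eta$-transverse along $Y$.
\end{thm}

\medskip
\noindent\textit{Step 1: The ambient manifold.}

Put $m=d+1$, and let $Z$ be the connected sum of $p$ copies of $S^i\times S^{2m-i}$. It is stably parallelizable, so the complement of a point is parallelizable. Let $X$ be the punctured manifold given by Theorem \ref{EMthm}. After rescaling, its symplectic form $\om$ has integral class, and its end is $S\times(0,3)$, where $S=S^{2m-1}$ and
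\[
\om=d(t\alpha)
\]
for a contact form $\alpha$ on $S$. Let $X_0$ be the compact manifold obtained by deleting $S\times(0,\tfrac12)$. For $l\le d-1$, the Betti numbers $b_l(X_0)$ are those in Lemma \ref{N}, and $X_0$ is simply connected if $i\ge2$.

Choose $L$ with curvature $-2\pi i\om$. Since $H^1(S;\R)=0=H^2(S;\mathbb Z)$, the bundle has a unit section $\tau$ on the end with $\nabla\tau=-2\pi i\,t\alpha\otimes\tau$. Let $\xi=\ker\alpha$, and let $R$ be the Reeb field. Choose a compatible $J$ that, on $S\times(0,2]$, preserves $\xi$, is independent of $t$ on $\xi$, and sends $t\partial_t$ to $R$. Then $dt\circ J=-t\alpha$, so $dt+it\alpha$ has type $(1,0)$. The section
\[
\sigma=e^{-2\pi k(t-1)}\tau^k
\]
of $L^k$ satisfies
\begin{equation}\label{sigma}
\nabla\sigma=-2\pi k\,(dt+it\alpha)\otimes\sigma\,.
\end{equation}
In particular, $\dbar\sigma=0$ for $t\le2$, and $\nabla\sigma$ vanishes on $\xi$.

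\medskip
\noindent\textit{Step 2: A transverse section.}

Below, $C$ denotes constants independent of $k$. We claim that there is $\eta\in(0,1]$ such that, for all large $k$, there is a $C$-bounded section $s_0$ of $L^k$ on $X_0$ with
\begin{align}
|s_0|<\eta\ &\Longrightarrow\ |\nabla s_0|\ge\eta\sqrt k&&\text{on }X_0\,,\label{T1}\\
|s_0|<\eta\ &\Longrightarrow\ \big|\nabla s_0|_\xi\big|\ge\eta\sqrt k&&\text{on }S\times\{1\}\,.\label{T2}
\end{align}

To use only closed submanifolds, we work in $X\times\C$, with the product structures. The double of a domain slightly larger than $X_0$ embeds in $X\times\R\subset X\times\C$ as a closed submanifold $Y$ containing $X_0\times\{0\}$. Apply Theorem \ref{Mothm} to $Y$ and the zero section. Then apply it to $S\times\{1\}\times\{0\}$, with $\delta$ so small that transversality along $Y$ persists with half the constant. Finally, restrict to $X_0\times\{0\}$. This gives \eqref{T1}. For \eqref{T2}, choose $\phi$ vanishing on $\nabla_Rs_0$, and note that $R$ is orthogonal to $\xi$.

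Let $\chi(t)$ be a cut-off function equal to $1$ for $t\le\frac32$ and to $0$ near $t\ge2$. Extend $\chi\sigma$ by zero, and put
\[
s=s_0+\chi\sigma\,.
\]
The section $\sigma$ is exponentially small in $k$ on the support of $d\chi$. Hence
\begin{equation}\label{AH}
|\dbar s|\le C\,,\qquad|\nabla\dbar s|\le C\sqrt k\,.
\end{equation}
We now check that, for large $k$,
\begin{equation}\label{T3}
|s|<\eta/4\ \Longrightarrow\ |\nabla s|\ge\eta\sqrt k/4\qquad\text{on }X_0\,.
\end{equation}
Consider a point where $|s|<\eta/4$. There are three cases.
\begin{itemize}
\item[(1)] The point lies outside the region $t\le1+k^{-3/4}$. There, $\chi\sigma$ and its derivative are at most $Cke^{-2\pi k^{1/4}}$. So \eqref{T3} follows from \eqref{T1}.
\item[(2)] We have $t\le1+k^{-3/4}$ and $|\sigma|\ge\eta/4$. By \eqref{sigma}, $|\nabla s|\ge k\eta/C-C\sqrt k$, which suffices.
\item[(3)] We have $t\le1+k^{-3/4}$ and $|\sigma|<\eta/4$. Then $t>1$ and $|s_0|<\eta/2$. Move along $\partial_t$ to $S\times\{1\}$, a distance of at most $Ck^{-3/4}$. This changes $|s_0|$ by at most $Ck^{-1/4}$, and $|\nabla s_0|_\xi|$ by at most $Ck^{1/4}$. So \eqref{T2} gives $|\nabla s_0|_\xi|\ge\eta\sqrt k/2$ at the original point. Since $\nabla\sigma$ vanishes on $\xi$, the same bound holds for $\nabla s$.
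\end{itemize}

Let $N=s^{-1}(0)$. By \eqref{AH} and \eqref{T3}, we have $|\partial s|>|\dbar s|$ along $N$. So $N$ is a symplectic submanifold of codimension two, cut out transversely \cite[Proposition 3]{D}. On the collar $\frac12\le t\le\frac34$, we have $|\sigma|\ge e^{\pi k/2}$. There $s\ne0$, and
\begin{equation}\label{collar}
\partial_t|s|^2=-4\pi k|\sigma|^2+O(k|\sigma|)<0\,.
\end{equation}
In particular, $N$ is compact and disjoint from the boundary.

\medskip
\noindent\textit{Step 3: The topology of $N$.}

We follow Donaldson's proof of the Lefschetz theorem in \cite{D}. Consider a critical point of $f=|s|^2$ with $s\ne0$. There $\operatorname{Re}\langle\partial s+\dbar s,s\rangle=0$, which forces $|\partial s|=|\dbar s|$. Thus $|\nabla s|\le C$ by \eqref{AH}, and then $|s|\ge\eta/4$ by \eqref{T3}.

Let $v$ be a unit vector at this point. Differentiate $2\dbar s(v)=\nabla_vs+i\nabla_{Jv}s$ in the directions $v$ and $Jv$, and use that $L^k$ has curvature $-2\pi ik\om$. We obtain
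\[
\nabla^2_{v,v}s+\nabla^2_{Jv,Jv}s=-2\pi k\,s+O\big(|\nabla\dbar s|+|\nabla s|\big)\,.
\]
Consequently, for large $k$,
\[
\Hess f(v,v)+\Hess f(Jv,Jv)\le-4\pi k|s|^2+C\sqrt k\,|s|+C<0\,.
\]
Any real subspace of dimension greater than $m$ contains a complex line. So the Hessian is negative definite on some subspace of dimension $m$. After a $C^2$-small perturbation near these critical points, they become non-degenerate of index at least $m$.

By \eqref{collar}, $f$ increases toward the boundary. On the collar, replace $f$ by $(1-\beta)f+\beta\,(c-t)$. Here $c-t>f$, and $\beta(t)$ is non-increasing, equal to $1$ near $t=\frac12$ and to $0$ near $t=\frac34$. The $t$-derivative remains negative, and for large $c$ the boundary becomes the top level set.

It follows that $X_0$ is obtained from a tubular neighborhood of $N$ by attaching handles of index at least $m=d+1$. Hence the inclusion $N\subset X_0$ induces isomorphisms on homotopy groups and on homology in degrees at most $d-1$. In particular, $N$ is non-empty and connected. By Step 1, this proves Lemma \ref{N}. \qed

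\end{document}
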